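\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\x}{{\bf x}}
\newcommand{\w}{{\bf w}}

\title{Euler Classes and the Homological Conformal Field Theory of Flow Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fromm used flow graphs to define an open homological conformal field theory on the cohomology of a closed oriented manifold, in characteristic zero. We construct this theory over every commutative ring and express all of its operations through one Euler class. The operations of surfaces with marked points vanish, except for the disk and the annulus. Surfaces without marked points give torsion classes, which are homotopy invariants and detect the Wu numbers at every prime. The vanishing does not extend to the free loop space: for every odd sphere and every positive genus, we find a rational homology class of the uncompactified moduli space whose operation is non-zero.
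\end{abstract}

\section{Introduction}
Attach a vector field on a manifold $M$ to each edge of a graph. The continuous maps from the graph to $M$ that follow these vector fields are called flow graphs, and counting them yields invariants of $M$ (\cite{BeCo}, \cite{Fu}, \cite{CoNo}). V.~Fromm \cite{Fr} let the graph vary over the ribbon graph decomposition of a moduli space of bordered Riemann surfaces. Over a field of characteristic zero, his main theorem produces operations on $H^*(M)$ that are parametrized by the homology of the moduli space and independent of the Morse theoretic choices. They form an open homological conformal field theory. In this paper we construct the operations over every commutative ring and calculate them.

Let $M$ be a closed oriented smooth manifold of dimension $d\geq1$. Let $\Sigma$ be a compact connected oriented surface of genus $g$, with $m\geq1$ boundary components and $n=n_++n_-$ boundary marked points, of which $n_+$ are incoming. Write $r=2g+m-1$ for its first Betti number. We assume $2r+n\geq3$, so that $\Sigma$ has a spine whose internal vertices are at least trivalent.

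Let $G_\Sigma$ be the group of isotopy classes of orientation-preserving diffeomorphisms that fix the marked points, and put $\fM_\Sigma=BG_\Sigma$. This space is homotopy equivalent to the moduli space $\mathcal{M}_\Sigma$ if $n\geq1$, and has the same rational cohomology if $n=0$. It carries the flat vector bundle $V$ with fibre $H^1(\Sigma;\R)$ and the local system $det=\Lambda^rH^1(\Sigma;\Z)$. The bundle $V\otimes TM$ over $\fM_\Sigma\times M$ has an Euler class with coefficients in $det^{\otimes d}$.

We write $\Delta$ for each diagonal map $M\to M^j$ and $\Delta_!$ for its Gysin map, which for $j=0$ is integration over $M$. Identities involving Gysin maps hold up to the universal signs that depend on orientation conventions.

\begin{theorem}\label{ThMain}
Let $R$ be a commutative ring.
\begin{enumerate}
\item Spaces of flow graphs define operations
\[ F_\Sigma\colon H^*(M^{n_+};R)\to H^*(\fM_\Sigma\times M^{n_-};R\otimes det^{\otimes d}). \]
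They are independent of all choices and satisfy the gluing axiom. For $R=\R$ they are the operations of \cite[Theorem 1.1]{Fr}. They are given by
\begin{equation}\label{EqMain}
F_\Sigma(a)=\Delta_!\big(e(V\otimes TM)\cup\Delta^*a\big).
\end{equation}
\item Let $n\geq1$. Then $F_\Sigma(a)=\Delta_!\Delta^*a$ for a disk, and $F_\Sigma(a)=\Delta_!(e(TM)\cup\Delta^*a)$ for an annulus. For every other surface $F_\Sigma=0$. In fact, the vector fields can then be chosen so that there is no flow graph over any point of $\mathcal{M}_\Sigma$.
\item Let $n=0$. Then $F_\Sigma(1)$ is the image of an integral class
\[ \theta_\Sigma(M)\in H^{d(r-1)}(\fM_\Sigma;det^{\otimes d}). \]
This class has finite order and depends only on the oriented homotopy type of $M$.
\end{enumerate}
\end{theorem}

The standing hypothesis $2g-2+m>0$ of \cite{Fr} says that $r\geq2$. Hence every operation in that range is zero in characteristic zero, for every manifold. Over the integers the classes $\theta_\Sigma(M)$ survive, and we can say what they measure.

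For a prime $p$, the Wu classes $v_i\in H^*(M;\F_p)$ are defined by $\langle v_iy,[M]\rangle=\langle\mathcal{P}^iy,[M]\rangle$, where $\mathcal{P}^i$ is the Steenrod power ($Sq^i$ if $p=2$). The \emph{Wu numbers} of $M$ are the numbers $\langle v_{i_1}\cdots v_{i_s},[M]\rangle\in\F_p$.

\begin{theorem}\label{ThWu}
Let $p$ be a prime, and let $M$ and $M'$ be closed oriented $d$-manifolds. The following are equivalent.
\begin{enumerate}
\item For every $\Sigma$ without marked points, $\theta_\Sigma(M)-\theta_\Sigma(M')$ is nilpotent modulo $p$.
\item $M$ and $M'$ have the same Wu numbers, and $\chi(M)\equiv\chi(M')$ modulo $p$.
\end{enumerate}
\end{theorem}

The integral theory therefore sees more than the cohomology ring. For example, there is a smooth $8$-manifold with the integral cohomology ring of $\mathbb{HP}^2$ whose class $p_1$ is $30$ times a generator \cite{EK}. For $\mathbb{HP}^2$ it is twice a generator. Since $v_1=p_1$ modulo $3$, the number $v_1^2$ separates the two manifolds.

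Flow graphs also give operations on the homology of the free loop space $LM$. They are associated to surfaces $S$ with incoming and outgoing boundary circles (Section \ref{SecLoop}). Theorem \ref{ThMain} suggests that these too might vanish in positive genus. This is false.

\begin{theorem}\label{ThLoop}
Let $g\geq1$, and let $S$ have genus $g$, with $3g$ incoming circles and one outgoing circle. There is a class in $H_{3g}(\fM_S;\Q)$ whose operation
\[ H_*(LS^d;\Q)^{\otimes 3g}\to H_*(LS^d;\Q) \]
is non-zero for every odd $d$.
\end{theorem}

We now compare these results with earlier work. Operations from families of surfaces were constructed on $H_*(LM)$ and $H_*(M)$ by V.~Godin \cite{Go}, and on Hochschild homology by K.~Costello \cite{Cos}. The most general construction known to us is that of A.~Bianchi \cite{Bi}. It works over any $E_\infty$-ring spectrum and is homotopy invariant. Thus arbitrary coefficients and homotopy invariance were already available for operations defined without flow graphs. The main contribution here is the calculation.

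H.~Tamanoi proved that string operations of higher genus vanish on $H_0$ of the moduli space and on the image of the stabilization map (\cite{Ta1}, \cite{Ta2}). Part 2 of Theorem \ref{ThMain} covers all homology classes, unstable ones included, in the open theory. Vanishing results for ribbon graph integrals in de Rham theory, based on degree counts, are given in \cite{Haj}. N.~Wahl \cite{Wa} found non-zero operations of high genus for spheres. Hers are parametrized by Sullivan diagrams, which model a compactification of the moduli space. We know of no earlier non-zero example of positive genus on the loop homology of a closed manifold that comes from the uncompactified space.

Several ideas are borrowed. Graph automorphisms were related to Steenrod operations in \cite{BeCo} and \cite{CoNo}. Torsion in mapping class groups was detected by the Euler class of $V$ in \cite{GM}. Finite-dimensional thickenings and obstruction bundles of constant maps are standard in Gromov-Witten theory. The cycle in Theorem \ref{ThLoop} was suggested by Getzler's genus one relation \cite{Ge}, and the count on it is a real analogue of the double ramification cycle.

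Three questions are not settled here. We do not know whether ``nilpotent'' can be replaced by ``zero'' in Theorem \ref{ThWu}. We do not identify the flow graph operations with those of \cite{Go} or \cite{Bi}. Nor do we carry out the comparison with Floer theory proposed in \cite{Fr}; see \cite{HH} for operations from bordered holomorphic curves of higher genus. We only note that holomorphic maps $(\Sigma,\partial\Sigma)\to(T^*M,M)$ are constant and have obstruction bundle $V\otimes TM$, which is consistent with (\ref{EqMain}).

\section{Ribbon Graphs and Holonomy}
In this section we describe flow graphs as fixed points of a holonomy representation and determine the class that they represent.

\subsection{Families of Graphs}\label{SubSecFam}
Let $\mathcal{T}_\Sigma$ be the space of metric ribbon graphs with internal vertices of valency at least three, together with an isotopy class of embeddings as a spine of $\Sigma$. The univalent vertices go to the marked points. By the ribbon graph decomposition (\cite{Har}, \cite[Section 2.1]{Fr}), $\mathcal{T}_\Sigma$ is a contractible manifold. The group $G_\Sigma$ acts properly with quotient $\mathcal{M}_\Sigma$, and it acts freely if $n\geq1$. It has a torsion-free subgroup of finite index, and $\fM_\Sigma$ can be chosen with finite skeleta.

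A \emph{family of graphs} $\Gamma_b$ over a space $B$ is a principal $G_\Sigma$-bundle over $B$ with an equivariant map to $\mathcal{T}_\Sigma$. If $B$ is a manifold, every map $B\to\fM_\Sigma$ classifies such a family. We use one local property. For $b$ near $b_0$, the graph $\Gamma_b$ arises from $\Gamma_{b_0}$ by changing the edge lengths slightly and expanding vertices into short trees. In particular, the edges and loops of $\Gamma_{b_0}$ persist.

\begin{definition}
A \emph{datum} $\x$ assigns a smooth vector field $\x(b,t)$ on $M$ to each $b\in B$ and each interior point $t$ of an oriented edge of $\Gamma_b$. It changes sign with the orientation. In the $C^\infty$ topology, it is continuous in $(b,t)$ and bounded over compact subsets of $B$. A \emph{flow graph} over $b$ is a continuous map $\gamma\colon\Gamma_b\to M$ with $\dot\gamma(t)=\x(b,t)(\gamma(t))$ on every edge.
\end{definition}

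A datum has a \emph{period section} $[\x]$ of the bundle $V\otimes TM$ over $B\times M$. It is defined on a loop $\ell$ by
\[ [\x](b,q)(\ell)=\int_\ell\x(b,t)(q)\,dt\in T_qM. \]

Choose a point $o$ inside an edge of $\Gamma_{b_0}$, and loops $\ell_1,\dots,\ell_r$ that freely generate $\pi_1(\Gamma_{b_0},o)$. For $b$ near $b_0$, the flow along $\ell_i$ is an orientation-preserving diffeomorphism $h_i(b,\x)$ of $M$. It is continuous in $b$, because the flow along a short edge is close to the identity. Evaluation at $o$ identifies the flow graphs over $b$ with the common fixed points of $h_1,\dots,h_r$.

\subsection{The Class of a Space of Flow Graphs}\label{SubSecClass}
Fix a family and a datum $\x$. Let $B$ be a topological manifold which is a relatively compact open subset of the base. Instead of making $\x$ generic, we let it vary in the directions of a finite-dimensional vector space $W$ of data. We also rescale it.

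\begin{definition}
$\Y$ is the space of tuples $(b,\w,\epsilon,\gamma)$ in which $\w\in W$, $\epsilon\in[0,1]$, and $\gamma$ is a flow graph over $b$ for the datum $\epsilon(\x+\w)$. If $\epsilon=0$, so that $\gamma$ has a constant value $q$, we also require $[\x+\w](b,q)=0$.
\end{definition}

Near any of its points, in a chart of $M$, the space $\Y$ is the zero set of the map $E=(E_1,\dots,E_r)$ given by
\[ E_i(b,\w,\epsilon,q)=\epsilon^{-1}\big(h_i(b,\epsilon(\x+\w))(q)-q\big). \]
The holonomy is smooth in $(\w,\epsilon,q)$, with derivatives continuous in $b$, and it is the identity for $\epsilon=0$. So $E_i$ and its derivatives in $(\w,q)$ extend continuously to $\epsilon=0$, where $E_i=[\x+\w](b,q)(\ell_i)$. Since $M$ is compact, $\Y$ is proper over $B\times W\times[0,1]$.

Let $dE$ be the derivative in $(\w,q)$ at a point of $\Y$. Replacing $\ell_i$ by $\ell_i\ell_j$ multiplies $dE$ by a matrix of positive determinant. Inverting a loop or exchanging two loops multiplies it by a matrix whose determinant has sign $(-1)^d$. These moves connect any two free bases. Moving $o$ conjugates the holonomy by an orientation-preserving diffeomorphism. Thus surjectivity of $dE$ does not depend on the choices. Where it holds, $\ker dE$ is oriented by an orientation of $W$ and a generator of $det^{\otimes d}$.

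\begin{lemma}\label{LemmaReg}
There are $W$ and an open ball $D\subset W$ about $0$ such that $dE$ is surjective at every point of $\Y$ over $B\times D\times[0,1]$.
\end{lemma}
\begin{proof}
Consider a point of $\Y$ with $\w=0$ and $b$ in the closure of $B$. Treat $o$ as a vertex and choose the loops by means of a spanning tree. Then $\ell_i$ passes once through an edge $e_i$ which the other loops avoid. A datum ${\bf y}$ supported inside $e_i$ does not affect $E_j$ for $j\neq i$. The derivative of $E_i$ in the direction ${\bf y}$ is
\[ \int_{e_i}L_t\,{\bf y}(b,t)(\gamma(t))\,dt, \]
where $L_t\colon T_{\gamma(t)}M\to T_qM$ is the linearized flow along the rest of the loop. As $L_t$ is invertible, every vector is attained. Such data extend over the base by a cutoff function.

The set of points under consideration is compact, and surjectivity is an open condition. So finitely many data suffice. Let $W$ be their span. By properness, surjectivity persists for $\w$ in a small ball.
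\end{proof}

Restrict $\Y$ to $\w\in D$. By the implicit function theorem with parameters, it is a topological manifold. Its boundary consists of the parts $\Y_0$ and $\Y_1$ where $\epsilon=0$ and $\epsilon=1$. Evaluation at the univalent vertices gives a proper map $\Y\to B\times D\times M^n$. The \emph{class of the space of flow graphs} is the Poincar\'e dual
\[ z\in H^{d(n+r-1)}(B\times M^n;R\otimes det^{\otimes d}) \]
of the image of the Borel-Moore fundamental class of $\Y_1$. Here the contractible factor $D$ has been dropped.

\begin{proposition}\label{PropClass}
For every choice of $\x$, $W$ and $D$, we have $z=\Delta_!\,e(V\otimes TM)$.
\end{proposition}
\begin{proof}
The proper cobordism $\Y$ allows us to replace $\Y_1$ by $\Y_0$. The latter is the zero set of the section $[\x+\w]$ of $V\otimes TM$ over $B\times D\times M$. By Lemma \ref{LemmaReg} this section is transverse to zero, so $\Y_0$ is dual to the Euler class. On $\Y_0$ the evaluation map factors through the diagonal.
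\end{proof}

\section{The Operations}
This section contains the proofs of Theorems \ref{ThMain} and \ref{ThWu}.

\subsection{The Formula and the Gluing Axiom}
By Proposition \ref{PropClass}, the classes $z$ are independent of the choices and are pulled back from one class on $\fM_\Sigma\times M^n$. That class is unique, since $B$ may be a thickening of a high skeleton of $\fM_\Sigma$. We define $F_\Sigma(a)$ by multiplying it by $a$ and integrating over the incoming factors $M^{n_+}$. The projection formula gives (\ref{EqMain}). The next two propositions complete the proof of the first part of Theorem \ref{ThMain}.

\begin{proposition}
For $R=\R$, the map $F_\Sigma$ is the operation $HF^M_\Sigma$ of \cite{Fr}.
\end{proposition}
\begin{proof}
If $n=0$, we read the construction of \cite{Fr} on a finite cover of $\mathcal{M}_\Sigma$ that is a manifold. This accounts for automorphisms of graphs, and pullback to the cover is injective on real cohomology. In all cases it suffices to compare the two classes on relatively compact open subsets $B$.

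Take a smooth regular datum in the sense of \cite{Fr}, with Morse function $f$. On an internal edge the flow equation there is ours after rescaling. An external edge there is a half-line, on which the vector field differs from $\nabla f$ only on an interval of length two. We rescale this interval to be our external edge.

The space $\mathcal{M}_{\Gamma,\x}({\bf p}_+,{\bf p}_-)$ of \cite{Fr} is then the part of $\Y_1$ over the cell of $\Gamma$ cut out by two conditions. The first is $\w=0$. The second is that the ends lie on the unstable manifolds of ${\bf p}_+$ and the stable manifolds of ${\bf p}_-$. Regularity says that this intersection is transverse over every cell.

Let $a$ be a Morse cocycle on $M^{n_+}$ and $c$ a Morse cycle on $M^{n_-}$. The corresponding sums of closed unstable and stable manifolds represent the Poincar\'e dual of $a$ and the class $c$, respectively \cite{Sch}. Their transverse intersection with $\Y_1\cap\{\w=0\}$ is the geometric cycle that defines $HF^M_\Sigma(a)/c$. Its strata over smaller cells, and those with broken trajectories, have smaller dimension. So it represents the intersection product, which is dual to $F_\Sigma(a)/c$.
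\end{proof}

Let $\Sigma$ be obtained by gluing the $k\geq1$ outgoing marked points of $\Sigma_1$ to the $k$ incoming marked points of $\Sigma_2$. Let $\Xi\colon\fM_{\Sigma_1}\times\fM_{\Sigma_2}\to\fM_\Sigma$ be the gluing map. We apply $F_{\Sigma_2}$ with $\fM_{\Sigma_1}$ as an additional parameter space.

\begin{proposition}
We have $\Xi^*F_\Sigma=F_{\Sigma_2}\circ F_{\Sigma_1}$.
\end{proposition}
\begin{proof}
Put $U=\R^k/\R$. The Mayer-Vietoris sequence gives an exact sequence of flat bundles
\[ 0\to U\to\Xi^*V\to V_1\oplus V_2\to0. \]
It identifies the determinant lines and factors $\Xi^*e(V\otimes TM)$ into three Euler classes. The diagonal $M\to M^k$ has normal bundle $U\otimes TM$, so $\Delta^*\Delta_!$ is multiplication by $e(U\otimes TM)$. Now apply (\ref{EqMain}) to both sides.
\end{proof}

\subsection{Surfaces with Marked Points}
Let $n\geq1$. For a disk $V=0$. For an annulus $V$ is a trivial line bundle, because a boundary circle is preserved. This gives the first two formulas in part 2 of Theorem \ref{ThMain}. The remaining cases rest on the following lemma.

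\begin{lemma}\label{LemmaSection}
If $n\geq1$ and $r\geq2$, then $V\otimes TM$ has a nowhere vanishing section over $\mathcal{M}_\Sigma\times M$ which is smooth along $M$.
\end{lemma}
\begin{proof}
Cap the boundary circles by disks with centres $z_1,\dots,z_m$, where the first circle carries a marked point. We get a bundle of closed surfaces $\overline\Sigma$ with a non-zero tangent vector at $z_1$. Choose fibrewise complex structures, and a metric on $V$. We claim that $V$ has sections $\sigma_0,\sigma_1,\sigma_2$ such that
\begin{itemize}
\item $\sigma_0$ vanishes nowhere;
\item $\sigma_1$ and $\sigma_2$ are orthogonal to $\sigma_0$ and have no common zero.
\end{itemize}

Suppose that $g\geq1$. The canonical system has no base points, so evaluation of harmonic forms is a surjection $H^1(\overline\Sigma;\R)\to T^*_{z_1}\overline\Sigma$. The tangent vector trivializes the target. Thus the subbundle $H^1(\overline\Sigma;\R)\subset V$ has two orthonormal sections $\sigma_0,\sigma_1$, and we put $\sigma_2=0$.

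Suppose that $g=0$, so that $m\geq3$. Periods identify $V$ with the real functions on $\{z_2,\dots,z_m\}$, and we use the standard metric. The tangent vector determines a coordinate $\zeta\colon\overline\Sigma-\{z_1\}\to\C$ up to translation. Normalize it by $\sum_{i\geq2}\zeta(z_i)=0$. Take $\sigma_0=1$, $\sigma_1=\operatorname{Re}\zeta$ and $\sigma_2=\operatorname{Im}\zeta$. There are at least two distinct points, so $\zeta$ does not vanish on all of them. This proves the claim.

Choose a vector field $X_0$ on $M$ with finitely many zeros, and with none if $d=1$. Choose $X_1,X_2$ that are linearly independent at these zeros. Put $\sigma=\sum_i\sigma_i\otimes X_i$. At a zero of $\sigma$, orthogonality forces $X_0=0$. Independence of $X_1$ and $X_2$ then forces $\sigma_1=\sigma_2=0$, which is impossible.
\end{proof}

The Euler class vanishes, so $F_\Sigma=0$. To remove the flow graphs themselves, choose a datum $\x$ with $[\x]=\sigma$. Locally one can support it inside the edges $e_i$ used in Lemma \ref{LemmaReg}, and a partition of unity on $\mathcal{M}_\Sigma$ combines the local choices.

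Form $\Y$ with $W=0$. It has no point with $\epsilon=0$. By properness, over any compact subset of $\mathcal{M}_\Sigma$ it has no point with $\epsilon$ small. Hence the datum $\epsilon(b)\x$ has no flow graphs, for a sufficiently small positive continuous function $\epsilon(b)$. This proves part 2 of Theorem \ref{ThMain}.

\subsection{Surfaces without Marked Points}\label{SubSecUnmarked}
Let $n=0$, so that $r\geq2$. Let $\xi_d$ be the universal bundle over $BSO(d)$, and let $\mu(M)\in H_d(BSO(d);\Z)$ be the image of $[M]$. By (\ref{EqMain}), $\theta_\Sigma(M)$ is the slant product $e(V\otimes\xi_d)/\mu(M)$.

All torsion in $H_*(BSO(d);\Z)$ has order two. For odd $d$ the group $H_d$ is torsion, so $2\theta_\Sigma(M)=0$.

For $d=2k$, let $T=SO(2)^k$. The ring $H^*(BSO(d);\Z)$ modulo torsion is the ring of Weyl invariants in $H^*(BT;\Z)=\Z[x_1,\dots,x_k]$, and so is a direct summand. Hence every element of $2H_d(BSO(d);\Z)$ is the image of $2y$ for some $y\in H_d(BT;\Z)$. Over $BT$ we have
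\begin{equation}\label{EqP}
e(V\otimes\xi_d)=\prod_{j=1}^kP(x_j),\qquad P(x)=\sum_{i=0}^rc_i\,x^{r-i},\qquad c_i=c_i(V\otimes\C).
\end{equation}
Since $V$ is flat, $c_i$ is torsion for $i>0$. Modulo torsion, (\ref{EqP}) is therefore $(x_1\cdots x_k)^r$. This has degree $rd>d$ and pairs to zero with $y$. So $\theta_\Sigma(M)$ has finite order.

For homotopy invariance we use three classical results.
\begin{enumerate}
\item[(a)] For a representation over $\Q$ of a discrete group, a prime $p$, and an integer $u$ prime to $p$, the class $(u^i-1)c_i$ vanishes modulo every power of $p$ (\cite{Gr}; see also \cite{EM}).
\item[(b)] If $\varphi\colon M\to M'$ is a homotopy equivalence of closed manifolds, then $TM-\varphi^*TM'$ lies in the kernel of the $J$-homomorphism \cite{At}.
\item[(c)] For any $N$, every element of this kernel is a finite sum of terms $u^N(\psi^u-1)\xi_u$ with $u\in\Z$ and $\xi_u\in\widetilde{KO}(M)$ \cite{Ad}.
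\end{enumerate}

\begin{proposition}
If there is an orientation-preserving homotopy equivalence $\varphi\colon M\to M'$, then $\theta_\Sigma(M)=\theta_\Sigma(M')$.
\end{proposition}
\begin{proof}
The Stiefel-Whitney numbers agree, so $\mu(M)-\mu(M')$ is divisible by two. For odd $d$ it is therefore zero. For $d=2k$ it is the image of some $2y$, and we pair (\ref{EqP}) with $2y$. The odd Chern classes of $V\otimes\C$ are killed by two and may be discarded.

If $r$ is odd, what remains of $P(x)$ is divisible by $x$. The result is then $c_{r-1}^k(\chi(M)-\chi(M'))=0$.

If $r$ is even, the result is
\[ \sum_\lambda c_{r-2\lambda_1}\cdots c_{r-2\lambda_k}\,\big(s_\lambda[M]-s_\lambda[M']\big). \]
Here $r/2\geq\lambda_1\geq\dots\geq\lambda_k\geq0$ and $\sum\lambda_j=k/2$, so $\lambda_k=0$. The symbol $s_\lambda$ denotes the monomial symmetric function in the $x_j^2$, regarded as a polynomial in Pontryagin classes.

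Fix $\lambda$ and a prime $p$. Let $p^a$ be the order of the $p$-primary part of $c_{r-2\lambda_1}\cdots c_{r-2\lambda_k}$. It suffices to show that $s_\lambda[M]\equiv s_\lambda[M']$ modulo $p^a$. Let $u$ be prime to $p$. By (a), $p^a$ divides $u^{r-2\lambda_j}-1$ for every $j$. Comparing with $j=k$ gives
\begin{equation}\label{EqCong}
u^{2\lambda_j}\equiv1\pmod{p^a}\qquad\text{for all }j.
\end{equation}

Let $I$ be the set of non-zero parts of $\lambda$. Consider the multiplicative characteristic class
\[ \kappa=\prod_j\Big(1+\sum_{i\in I}t_ix_j^{2i}\Big), \]
with values in $(H^*(M;\Z)/\text{torsion})\otimes(\Z/p^a)[t_i:i\in I]$. It is a homomorphism from $\widetilde{KO}(M)$ to a multiplicative group whose exponent is a power of $p$. Modulo torsion, $\psi^u$ multiplies the $i$-th Pontryagin class by $u^{2i}$. So (\ref{EqCong}) gives $\kappa\circ\psi^u=\kappa$ for $u$ prime to $p$.

For large $N$, the homomorphism $\kappa$ thus kills every term in (c): by this invariance if $p\nmid u$, and by the exponent if $p\mid u$. By (b), $\kappa(TM)=\varphi^*\kappa(TM')$. The number $s_\lambda[M]$ modulo $p^a$ is a coefficient of $\langle\kappa(TM),[M]\rangle$, which proves the congruence.
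\end{proof}

This completes the proof of Theorem \ref{ThMain}.

\subsection{Proof of Theorem \ref{ThWu}}
Replace $M$ by $M\sqcup-M'$. We must show that all $\theta_\Sigma(M)$ are nilpotent modulo $p$ if and only if $\chi(M)$ and all Wu numbers vanish in $\F_p$. If $p$ and $d$ are both odd, then both statements hold, because $2\theta_\Sigma(M)=0$.

For odd $p$ and $d=2k$, let $\pm x_1,\dots,\pm x_k$ be the formal Chern roots of $TM\otimes\C$, with $e(TM)=\prod x_j$. For $p=2$, put $k=d$ and let $x_1,\dots,x_k$ be the formal Stiefel-Whitney roots of $TM$.

Let an elementary abelian $p$-group $A$ act effectively on $\Sigma$, preserving orientation. Put $\hat A=\operatorname{Hom}(A,\F_p)$. Chern classes of characters, or Stiefel-Whitney classes if $p=2$, embed the polynomial ring $\operatorname{Sym}\hat A$ in $H^*(A;\F_p)$. Let $m_\alpha$ be the multiplicity of $\alpha\in\hat A$ in $H^1(\Sigma;\C)$. The splitting principle gives
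\begin{equation}\label{EqRes}
\theta_\Sigma(M)|_A=\Big\langle\prod_{j=1}^kP(x_j),[M]\Big\rangle,\qquad P(x)=\prod_{\alpha\in\hat A}(x+\alpha)^{m_\alpha}.
\end{equation}
The number $m_0$ is the first Betti number of $\Sigma/A$. If $m_0\geq2$, then (\ref{EqRes}) is zero. If $m_0=1$, it equals $\chi(M)P'(0)^k$, where $P'(0)\neq0$.

If $m_0=0$, then $\Sigma/A$ is a disk. Let $\eta_1,\dots,\eta_s\in A-\{0\}$ be the monodromies at its branch points. They generate $A$, and every such generating list occurs. Let $H_i\subset\hat A$ be the annihilator of $\eta_i$. For a subspace $U\subset\hat A$ put
\[ f_U(x)=x\prod_{0\neq\alpha\in U}(1+x/\alpha). \]
This is an additive polynomial over the fraction field $K$ of $\operatorname{Sym}\hat A$. Write $f=f_{\hat A}$ and $\phi_\tau(x)=x+\tau x^p$. Comparing roots and linear terms gives
\begin{equation}\label{EqTau}
f=\phi_{\tau_i}\circ f_{H_i},\qquad\tau_i=-f_{H_i}(\alpha)^{1-p}\quad\text{for any }\alpha\notin H_i.
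\end{equation}
Finally, put $v(\tau)=\sum_iv_i\tau^i$.

\begin{lemma}\label{LemmaWu}
If $\Sigma/A$ is a disk, then $\theta_\Sigma(M)|_A=P(0)^k\,\langle v(\tau_1)\cdots v(\tau_s),[M]\rangle$.
\end{lemma}
\begin{proof}
The surface retracts equivariantly onto the preimage of a star that joins an unbranched point to the branch points. This graph has vertex set $A\sqcup\coprod_iA/\langle\eta_i\rangle$ and $s$ free orbits of edges. Therefore $m_\alpha=\#\{i:\alpha\notin H_i\}-1$ for $\alpha\neq0$, and so
\begin{equation}\label{EqPf}
\frac{P(x)}{P(0)}=\frac{x}{f(x)}\prod_{i=1}^s\frac{f(x)}{f_{H_i}(x)}.
\end{equation}

The operation $\mathcal{P}_\tau=\sum\tau^i\mathcal{P}^i$ is a ring automorphism of $H^*(M;K)$. It acts on characteristic classes by substituting $\phi_\tau(x_j)$ for $x_j$. The top class of the Thom space of the normal bundle of $M$ is spherical. This gives Wu's formula
\begin{equation}\label{EqWu}
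\Big\langle\mathcal{P}_\tau(y)\prod_j\frac{x_j}{\phi_\tau(x_j)},[M]\Big\rangle=\langle y,[M]\rangle.
\end{equation}
It follows that $v(\tau)=\prod_jx_j/\phi_\tau^{-1}(x_j)$, where $\phi_\tau^{-1}$ is the inverse power series.

A complete flag in $\hat A$ expresses $f$ as a composition of polynomials $\phi_\tau$, as in (\ref{EqTau}). Applying (\ref{EqWu}) repeatedly, we obtain
\[ \Big\langle Q(f(x_1),\dots,f(x_k))\prod_j\frac{x_j}{f(x_j)},[M]\Big\rangle=\langle Q(x_1,\dots,x_k),[M]\rangle \]
for every characteristic class $Q$. Take $Q=v(\tau_1)\cdots v(\tau_s)$. Since $f_{H_i}=\phi_{\tau_i}^{-1}\circ f$, equation (\ref{EqPf}) identifies the left side with $P(0)^{-k}\theta_\Sigma(M)|_A$.
\end{proof}

Suppose that $\chi(M)$ and all Wu numbers vanish in $\F_p$. Every finite subgroup of $G_\Sigma$ is realized by an action on $\Sigma$ \cite{Ker}. So $\theta_\Sigma(M)$ restricts to zero on every elementary abelian $p$-subgroup. In a group of finite virtual cohomological dimension, a mod $p$ class with this property is nilpotent \cite{Qu}.

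Conversely, suppose first that $\chi(M)\neq0$ in $\F_p$. Take a $\Z/p$-cover of an annulus with one branch point. It has $r=p$ and $m_0=1$. The restriction of $\theta_\Sigma(M)$ is a non-zero element of a polynomial ring, so it is not nilpotent.

Now suppose that some Wu number is non-zero. Then the polynomial
\[ Q(T_1,\dots,T_s)=\langle v(T_1)\cdots v(T_s),[M]\rangle \]
is non-zero for some $s$. Choose a finite field $\F$ of characteristic $p$ and $a_1,\dots,a_s\in\F^\times$ with $Q(-a_1^{p-1},\dots,-a_s^{p-1})\neq0$. Let $\hat A$ be the additive group of $\F$. Let $\eta_i\in A$ be the functional $\alpha\mapsto\operatorname{Tr}(a_i\alpha)$.

Take the $A$-cover of a disk whose monodromies are $\eta_1,\dots,\eta_s$ together with $p^L$ copies of each member of a basis of $A$, where $p^L>d+2$. It is connected and has $r\geq2$. The added points contribute factors $v(\tau)^{p^L}=1$ in Lemma \ref{LemmaWu}.

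The identification $\hat A=\F$ extends to a ring homomorphism $(\operatorname{Sym}\hat A)[\alpha^{-1}:\alpha\neq0]\to\F$. It sends $f_{H_i}(x)$ to $a_i^{-1}\operatorname{Tr}(a_ix)$, since the two polynomials have the same roots and linear term. So it sends $\tau_i$ to $-a_i^{p-1}$. By Lemma \ref{LemmaWu}, $\theta_\Sigma(M)|_A$ is non-zero in $\operatorname{Sym}\hat A$, and hence is not nilpotent. This proves Theorem \ref{ThWu}.

\section{Operations on the Free Loop Space}\label{SecLoop}
In this section we allow incoming circles and prove Theorem \ref{ThLoop}. Coefficients are rational. The construction is a version for families of the one in \cite{Coh}.

\subsection{The Construction}
Let $S$ be a connected oriented surface whose boundary consists of $n_+\geq1$ incoming and $n_-\geq1$ outgoing parametrized circles. Let $\fM_S$ be the classifying space of its mapping class group relative to the boundary. We now put $r=-\chi(S)$, the rank of $H^1(S,\partial_{in}S)$. The mapping class group acts on this space with determinant one, so no local system is needed.

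The space $\fM_S$ is homotopy equivalent to the classifying space of the category of admissible fat graphs (\cite{Go}; \cite[Theorem A]{ES}, where the roles of incoming and outgoing are exchanged). These are spines $\Gamma$ of $S$, with a base point on each boundary cycle, in which the incoming cycles form a union $X$ of disjoint embedded circles. Morphisms collapse forests. Barycentric coordinates provide edge lengths, so we get a family with the local property of Section \ref{SubSecFam}. We parametrize boundary cycles proportionally to length.

Let a compact polyhedron $Y$ map to $\fM_S\times(LM)^{n_+}$. A datum is now given on the edges outside $X$. A flow graph over $y\in Y$ must restrict to the given loops on $X$ and follow the datum elsewhere. A spanning tree of $\Gamma/X$ determines $r$ paths from $X$ to $X$. A flow graph exists exactly when the holonomy along each path carries the given value at its start to the given value at its end. It is then unique.

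The proof of Lemma \ref{LemmaReg}, with $\epsilon=1$, gives $W$ and $D$ for which these equations are submersive in $\w$. The flow graphs for $\x+\w$ then form a fibrewise submanifold $\Y\subset Y\times D$ of codimension $dr$. Its normal space is $H^1(\Gamma,X;\gamma^*TM)$, with coefficients twisted by the linearized flow, and is oriented as in Section \ref{SubSecClass}.

Take the cap product with the Thom class of $\Y$, and then restrict flow graphs to the outgoing cycles. This gives a map $H_*(Y)\to H_{*-dr}((LM)^{n_-})$, natural in $Y$. Enlarging $W$ does not change it, and the same construction over $Y\times[0,1]$ shows that it does not depend on $\x$. We obtain operations
\[ \Phi_S\colon H_*(\fM_S)\otimes H_*(LM)^{\otimes n_+}\to H_*(LM)^{\otimes n_-}. \]
The images of the Thom classes in the groups $H^{dr}(Y)$ define a class
\[ u(M)\in H^{dr}(\fM_S\times(LM)^{n_+}). \]
If $\beta\otimes c$ has degree $dr$, the augmentation of $\Phi_S(\beta\otimes c)$ is $\langle u(M),\beta\times c\rangle$. So it suffices to find $\beta$ with $u(M)/\beta\neq0$.

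If $U(1)$ acts on $M$, the same construction applies to the associated bundle over $BU(1)$, using vertical vector fields. It gives an equivariant class $\tilde u(M)$ which restricts to $u(M)$.

\subsection{A Cycle in Genus One}
Let $T=\R^2/\Z^2$, and let $T_0$ be the complement of the open disk of radius $1/10$ about $0$. Consider the closed oriented three-manifold
\[ B=\partial(T_0\times T_0)=B'\cup B'',\qquad B'=\partial T_0\times T_0,\qquad B''=T_0\times\partial T_0. \]
To $b=((s,t),(s',t'))\in B$ assign the four points
\[ z_1=(\tfrac12+s,\tfrac12),\quad z_2=(\tfrac12,\tfrac12+t),\quad z_3=(s',0),\quad z_4=(0,t') \]
of $T$. They are distinct. Indeed, a collision requires $s=t=0$, or $s'=t'=0$, or $s=t'=\frac12$, or $s'=t=\frac12$. None of these occurs on $B$.

Remove small disks about the $z_i$ and parametrize their boundaries $X_i$ by the angle, with base points $o_i$. This gives a family $S_b$ of tori with four boundary circles.

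Fix integers $a_1,a_2,a_3$ and put $a_4=-a_1-a_2-a_3$. Let
\[ \mathcal{A}_b=\{\omega\in H^1(S_b,\{o_1,o_2\};\R):\omega(X_i)=a_i\text{ for all }i\}. \]
These spaces form a flat oriented bundle $\mathcal{A}$ of three-dimensional affine spaces over $B$. The integral classes form a lattice in each fibre. All sections of $\mathcal{A}$ are homotopic, so they have the same intersection number with the lattice.

\begin{lemma}\label{LemmaCount}
This intersection number is $\pm a_3a_4(a_1-a_2)$.
\end{lemma}
\begin{proof}
Over $B'$, the points $z_1,z_2$ lie in the disk $U$ of radius $1/5$ about $(\frac12,\frac12)$, which $z_3,z_4$ avoid. Evaluate $\omega$ on a horizontal circle outside $U$, a vertical circle outside $U$, and an arc in $U$ from $o_1$ to $o_2$. Other choices change the values by integers. So these evaluations identify $\mathcal{A}$ modulo the lattice with $B'\times(\R/\Z)^3$.

The monodromy of $\mathcal{A}$ over $B'$ consists of translations. Along the $t'$-circle, $z_4$ crosses the horizontal circle once, and the first coordinate changes by $\pm a_4$. Along the $s'$-circle, the second coordinate changes by $\pm a_3$. Along $\partial T_0$, the points $z_1,z_2$ make a full turn about each other while their disks stay parallel. This changes the class of the arc by $\pm(X_1-X_2)$, and hence the third coordinate by $\pm(a_1-a_2)$.

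Every map $B'\to(\R/\Z)^3$ with these periods lifts to a section of $\mathcal{A}$. We choose the product of two maps. The first is a map $T_0\to(\R/\Z)^2$ of degree $\pm a_3a_4$ with constant value $(\frac12,\frac12)$ on the boundary. The second is a map $\partial T_0\to\R/\Z$ of degree $\pm(a_1-a_2)$. The section avoids the lattice over $\partial B'$, and its intersection number over $B'$ is $\pm a_3a_4(a_1-a_2)$.

Over $B''$, the points $z_3,z_4$ lie in the disk of radius $1/5$ about $0$, which $z_1,z_2$ avoid. Restricting $\omega$ to the complement of this disk shows that $\mathcal{A}$, with its lattice, is pulled back from the first factor $T_0$. On $\partial B''=\partial T_0\times\partial T_0$ the chosen section is constant along the second factor, so it too is pulled back. Extend it over the surface $T_0$. The lattice has codimension three, so a generic extension avoids it. Hence $B''$ contributes nothing.
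\end{proof}

\subsection{Proof of Theorem \ref{ThLoop}}
Attach $g$ copies of the surfaces $S_b$, along their circles $X_4$, to a sphere with $g+1$ holes. The remaining hole is outgoing, and the $3g$ copies $X_{j,i}$ of $X_1,X_2,X_3$ are incoming. This is a family of surfaces $S$ of genus $g$ over $B^g$, with $r=5g-1$. Let $\beta\in H_{3g}(\fM_S)$ be its class.

We first treat $M=S^1=\R/\Z$. Let $C_a\subset(LS^1)^{3g}$ be the torus of all tuples of loops
\[ \tau\mapsto\vartheta_{j,i}+a_i\tau\qquad(1\leq j\leq g,\ 1\leq i\leq3) \]
with $\vartheta_{j,1}=\vartheta_{j,2}$ for all $j$ and $\vartheta_{1,1}=0$. It has dimension $2g-1$, so $\beta\times[C_a]$ has degree $r$.

\begin{proposition}\label{PropCircle}
We have $\langle u(S^1),\beta\times[C_a]\rangle=\pm\big(a_3a_4(a_1-a_2)\big)^g$.
\end{proposition}
\begin{proof}
Use translation-invariant data, that is, real one-forms on the edges outside $X$. Extend such a form by $a_i\,d\tau$ on $X_{j,i}$. It defines a class $\omega\in H^1(S,O;\R)$, where $O$ is the set of incoming base points $o_{j,i}$. A flow graph is a circle-valued primitive of this form with value $\vartheta_{j,i}$ at $o_{j,i}$. It exists exactly when
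\[ \omega(c)\equiv\vartheta(\partial c)\pmod\Z\qquad\text{for all }c\in H_1(S,O;\Z). \]

The group $H_1(S,O;\Z)$ is the direct sum of the $g$ groups $H_1(S_{b_j},\{o_{j,1},o_{j,2}\};\Z)$ and a free group on $2g-1$ arcs. These arcs run from $o_{1,1}$ to the other points $o_{j,1}$ and to the points $o_{j,3}$. The equations for the arcs determine the point of $C_a$ uniquely and transversally, with constant sign. The other equations do not involve $C_a$. They say that the restriction of $\omega$ to each $S_{b_j}$ lies in the lattice of $\mathcal{A}_{b_j}$.

So the count is, up to sign, the intersection number of a section of $\mathcal{A}^g\to B^g$ with the lattice. This section is homotopic to a product of sections, and Lemma \ref{LemmaCount} applies.
\end{proof}

For $a=(\nu,0,\nu)$ the count is $\pm(2\nu^3)^g$. This proves the theorem for $d=1$.

Now let $d=2k+1\geq3$. Let $U(1)$ act on $S^d\subset\C\oplus\C^k$ by scalars on $\C^k$, so that the fixed set is $S^1$. Write $H^*(BU(1))=\Q[t]$. We evaluate $\tilde u(S^d)/\beta$ on $BU(1)\times C_a$ in two ways.

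First, we claim that on loops in the fixed circle
\begin{equation}\label{EqExcess}
\tilde u(S^d)=\pm t^{kr}\,u(S^1).
\end{equation}
Choose an invariant tubular neighbourhood $S^1\times\C^k$. Take $\x=0$, and let $W$ consist of data that are translations in the two factors near the fixed circle. For small $\w$ all flow graphs stay in this neighbourhood, and the equations decouple. The component along $S^1$ gives the equations that define $u(S^1)$.

The normal component says that the periods of $\w$ vanish in $H^1(S,\partial_{in}S;\R)\otimes L^{\oplus k}$, where $L$ is the universal line bundle over $BU(1)$. It contributes the Euler class of this bundle. The first factor is flat, so that class is rationally $\pm t^{kr}$. This proves (\ref{EqExcess}). By Proposition \ref{PropCircle}, for $a=(\nu,0,\nu)$ we get
\begin{equation}\label{EqGrowth}
\tilde u(S^d)/(\beta\times[C_a])=\pm(2\nu^3)^g\,t^{kr}.
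\end{equation}

Second, let $\Omega\in H^d_{U(1)}(S^d)$ be dual to a fixed point. Pull it back by the evaluation map $S^1\times LS^d\to S^d$. Integration over $S^1$ gives a class $\alpha$ of degree $d-1$, and restriction to the base point of $S^1$ gives a class $\rho$ of degree $d$. Their non-equivariant images freely generate $H^*(LS^d)=\Q[\alpha]\otimes\Lambda[\rho]$. By the Leray-Hirsch theorem, $\tilde u(S^d)/\beta$ is a polynomial in $t$ and the classes $\alpha_{j,i},\rho_{j,i}$ of the $3g$ factors. Setting $t=0$ gives $u(S^d)/\beta$.

On $BU(1)\times C_a$ these classes restrict to $a_it^k$ and $t^k\,d\vartheta_{j,i}$, respectively. Only monomials with exactly $2g-1$ factors $\rho$ contribute to the pairing with $[C_a]$. Suppose that such a monomial has degree $e$ in $t$ and total degree $l$ in the classes $\alpha$. Then
\[ 2e+(d-1)l=dr-3g-d(2g-1)=3g(d-1). \]
So $l\leq3g$, with equality only if $e=0$.

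If $u(S^d)/\beta$ were zero, every monomial would have $e>0$. The coefficient of $t^{kr}$ on the left of (\ref{EqGrowth}) would then be a polynomial in $\nu$ of degree less than $3g$. This contradicts (\ref{EqGrowth}) for large $\nu$. Hence $u(S^d)/\beta\neq0$, which proves Theorem \ref{ThLoop}.

\end{document}
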